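\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}

\title{Global and size-independent exponential convergence of Sobolev gradient descent for the Hartree eigenproblem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Sobolev gradient descent for the Hartree (reduced Hartree--Fock) eigenproblem with Coulomb interaction at positive temperature. In this setting the method is the self-consistent field iteration with Kerker preconditioning. We prove that, for small enough damping parameter, it converges from every bounded Lipschitz initial potential, uniformly in space, at an exponential rate that does not depend on the size of the system. The nuclei only need to be separated and to leave no large voids. No periodicity, spectral gap or smallness of the data is assumed. The same argument gives existence, uniqueness and exponential screening for infinite systems. With an adaptive inner product built from the local density of states, the asymptotic rate is independent of the size even when the cell contains vacuum.
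\end{abstract}

\section{Introduction}

The Hartree eigenproblem, also called the reduced Hartree--Fock or Schr\"odinger--Poisson problem, asks for a potential $\phi$ and an orthonormal basis of orbitals $u_i$ on the cell $\TT^d_L=\R^d/L\mathbb{Z}^d$, $d\le3$, such that
\begin{equation}\label{eq:eig}
 (-\Delta+V+\phi)u_i=\lambda_iu_i,\qquad
 \rho[\phi]=\sum_i f(\lambda_i)|u_i|^2,\qquad
 -\Delta\phi=\rho[\phi]-m .
\end{equation}
Here $m\ge0$ is the nuclear charge density, $V$ is the short-range part of the nuclear potential, and $f(t)=(1+e^{\beta t})^{-1}$ is the Fermi--Dirac function at temperature $T=1/\beta>0$. The Fermi level is absorbed in the additive constant of $\phi$. It is fixed by the neutrality condition $\int\rho=\int m$, which \eqref{eq:eig} implies. This is the Kohn--Sham model without exchange and correlation. It is the counterpart of the Gross--Pitaevskii eigenproblem with many orbitals and a long-range interaction.

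Solving \eqref{eq:eig} amounts to minimizing the convex functional \cite{nier}
\begin{equation}\label{eq:J}
 J(\phi)=\int\Big(\frac12|\nabla\phi|^2+m\phi\Big)+T\Tr\log\big(1+e^{-\beta(-\Delta+V+\phi)}\big).
\end{equation}
Sobolev gradient descent for $J$ in the inner product $\int\nabla\psi\cdot\nabla\psi'+W_n\psi\psi'$ is the iteration
\begin{equation}\label{eq:SGD}
 \phi_{n+1}=\phi_n+\tau\,(-\Delta+W_n)^{-1}\big(\Delta\phi_n+\rho[\phi_n]-m\big).
\end{equation}
For a constant weight $W_n=k^2$ this is the self-consistent field (SCF) iteration with Kerker's preconditioner \cite{kerker}, in the form studied in \cite{levitt}. Our main result is the following.

\begin{theorem}[Main result, informal]
Suppose that the nuclei are separated and leave no large voids. Let $W_n=k^2$ and let $\tau$ be below a fixed threshold. Then from every bounded Lipschitz initial potential, \eqref{eq:SGD} converges to the unique solution $\phi_*$, and
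\[
 \|\phi_n-\phi_*\|_{L^\infty}+\|\rho[\phi_n]-\rho[\phi_*]\|_{L^\infty}\le Cq^n,\qquad q<1 .
\]
The threshold, $C$ and $q$ do not depend on $L$. The result also holds for infinitely many nuclei in $\R^d$.
\end{theorem}

Sobolev gradient descent with an adaptive inner product was introduced for the Gross--Pitaevskii problem by Henning and Peterseim \cite{hp}. Zhang \cite{zhang} proved its exponential convergence by means of a {\L}ojasiewicz inequality and proposed the method for a wider class of nonlinear eigenproblems. Explicit local rates were obtained in \cite{henning,zz}. The rate in \cite{zhang} is asymptotic, it depends on a spectral gap that typically closes as the system grows, and a uniform bound on the iterates is assumed. That paper also points out that global rates for SCF iterations are hard to obtain.

For SCF iterations, convergence of level-shifted schemes goes back to \cite{clb}, and local rates are analyzed in \cite{ckl}. The central practical difficulty is the dependence on the size of the system. The Coulomb operator amplifies the longest wavelength by a factor of order $L^2$, an instability known as charge sloshing. Preconditioners are designed to remove it \cite{kerker,linyang,hl}, and their design rests on linearization at the solution.

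The closest result to ours is due to Levitt \cite{levitt}. He proved total screening, and convergence of the Kerker iteration, for a small defect in a periodic crystal and an initial guess close to the crystal potential. Chenn and Zhang \cite{cz} solved the equation for a small random perturbation of the background charge. For general disordered crystals, Canc\`es, Lahbabi and Lewin \cite{cll} derived the self-consistent equation when the Coulomb interaction is replaced by a short-range Yukawa interaction. Coulomb theories for arbitrary nuclear configurations are available for the orbital-free Thomas--Fermi--von Weizs\"acker model \cite{clbl,no}. We are not aware of an earlier global and size-independent rate, or of a nonperturbative screening theorem, for \eqref{eq:eig}.

The obstacle is that $\rho[\phi]$ is a nonlocal function of $\phi$, and the Poisson equation in \eqref{eq:eig} has no comparison principle. We use two observations instead. First, a deep well fills with electrons and a high plateau empties, both in an averaged sense. The Sobolev gradient performs exactly the averaging that is needed, so the iterates are confined to a fixed interval. Second, the difference of two densities is given exactly by a symmetric, positive and exponentially localized operator. It makes the iteration a contraction in local $H^1$ norms. These facts have two further consequences.

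\begin{theorem}[Screening, informal]
In $\R^d$ the bounded self-consistent potential exists and is unique. A local change of the nuclei, of any size, is totally screened and has an exponentially decaying effect. Supercell approximations converge exponentially fast.
\end{theorem}

\begin{theorem}[Adaptive inner product, informal]
Let $W_n$ be the local density of states at $\phi_n$, as proposed by Herbst and Levitt \cite{hl}. With line search, the descent converges from every initial potential. Its asymptotic rate is bounded in terms of the temperature and local upper bounds on $V$ and $m$. The cell may contain arbitrarily large regions of vacuum.
\end{theorem}

Section \ref{sec:abstract} proves an abstract convergence theorem under three conditions on the density. Section \ref{sec:main} verifies them for the Hartree problem. Section \ref{sec:screen} treats screening and the truncation of the domain, and Section \ref{sec:adaptive} treats the adaptive inner product. Section \ref{sec:conclusion} concludes. Two technical lemmas are proved in the appendix.

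\section{Abstract convergence theorem in local norms}\label{sec:abstract}

Throughout, $d\le3$ and $\Omega$ is either $\R^d$ or $\TT^d_L$ with $L\ge2$. We write $|x-y|$ for the distance in $\Omega$ and $B_r(x)$ for open balls. The $L^2$ norm and inner product are $\|\cdot\|$ and $(\cdot,\cdot)$. Infima and suprema are essential ones. Unless stated otherwise, \emph{constants do not depend on $\Omega$}. The kernel $p_s$ of $e^{s\Delta}$ satisfies
\begin{equation}\label{eq:heat}
 (4\pi s)^{-d/2}e^{-|x-y|^2/4s}\le p_s(x,y)\le Cs^{-d/2}e^{-|x-y|^2/8s},
\end{equation}
where the upper bound holds for $s$ in any bounded interval. We assume that
\begin{equation}\label{eq:m}
 0\le m\le\bar m,\qquad \int_{B_R(x)}m\ge m_0>0\quad\text{for all }x\in\Omega .
\end{equation}
In this section $\phi\mapsto\rho[\phi]\ge0$ is any map from $L^\infty(\Omega)$ to itself. A \emph{solution} is a function $\phi\in L^\infty$ with $-\Delta\phi=\rho[\phi]-m$. We use \eqref{eq:SGD} in the equivalent form
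\begin{equation}\label{eq:step}
 \phi^+=(1-\tau)\phi+\tau G\big(W\phi+\rho[\phi]-m\big),\qquad G=(-\Delta+W)^{-1},
\end{equation}
whose fixed points are the solutions.

\begin{theorem}\label{thm:abstract}
Assume \eqref{eq:m} and the following three conditions.
\begin{itemize}
\item \emph{(Filling)} For every $K$ there is an $M$ such that $a:=\inf\phi\le-M$ implies
\begin{equation}\tag{F}\label{F}
 \int_{B_1(x)}\big(\phi-a+\rho[\phi]\big)\ge K\qquad\text{for all }x .
\end{equation}
\item \emph{(Emptying)} For every $M$ there is a $C$ such that $\phi\ge-M$ implies $\rho[\phi]\le C$. If also $b:=\sup\phi\ge1$, then
\begin{equation}\tag{E}\label{E}
 \rho[\phi]\le\frac Cb\Big(1+\int e^{s\Delta}(b-\phi)\rd\nu(s)\Big)
\end{equation}
for some positive measure $\nu$ on $[0,1]$ of mass at most one.
\item \emph{(Response)} For every $M$ there are $\sigma,c,C>0$ with the following property. If $\|\phi_1\|_\infty,\|\phi_2\|_\infty\le M$, then $\rho[\phi_1]-\rho[\phi_2]=-X(\phi_1-\phi_2)$ for an operator $X$ with a real symmetric kernel such that, for all $x\in\Omega$ and $\psi\in H^1$,
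\begin{equation}\tag{R}\label{R}
 \big\|e^{\sigma|x-\cdot|}X(x,\cdot)\big\|_{L^1\cap L^2}\le C,\qquad
 \|\nabla\psi\|^2+(\psi,X\psi)\ge c\|\psi\|_{H^1}^2 .
\end{equation}
\end{itemize}
Then the following statements hold.
\begin{enumerate}
\item[(i)] Let $0<k_0\le k_1$. There are $M_-,M_+$ such that every solution lies in
\[
 \B=\{\phi:\ -M_-\le\phi\le M_+\}.
\]
If $0<\tau\le1$ and $k_0^2\le W_n\le k_1^2$, then $\B$ is invariant under the iteration, and $\phi_n\in\B$ for $n\ge n_0(\tau,\|\phi_0\|_\infty)$. The constants $M_\pm$ do not depend on \eqref{R}. The lower bound on solutions uses only \eqref{F} and $m\le\bar m$.
\item[(ii)] There is exactly one solution $\phi_*$. If $W_n=k^2>0$, there are $\tau_0,c>0$ such that for $0<\tau\le\tau_0$ and every $\phi_0\in W^{1,\infty}$,
\begin{equation}\label{eq:rate}
 \|\phi_n-\phi_*\|_\infty+\|\rho[\phi_n]-\rho[\phi_*]\|_\infty\le C_0(1-c\tau)^n .
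\end{equation}
\end{enumerate}
The constants depend only on $d$, the bounds on the weights, and the constants in \eqref{eq:m}, \eqref{F}, \eqref{E} and \eqref{R}. In addition $C_0$ depends on $\tau$ and $\|\phi_0\|_{W^{1,\infty}}$.
\end{theorem}

\begin{proof}
\emph{Step 1: the lower bound.} The kernel of $e^{s(\Delta-W)}$ lies between $e^{-sk_1^2}p_s$ and $e^{-sk_0^2}p_s$, and $G=\int_0^\infty e^{s(\Delta-W)}\rd s$. Hence $G$ preserves positivity and $G1\le k_0^{-2}$. Also $GW=1$. For $h\ge0$ and $0\le s\le1$ we have
\begin{equation}\label{eq:G}
 Gh(x)\ge g_r\int_{B_r(x)}h,\qquad
 Ge^{s\Delta}h\le e^{k_1^2}Ge^{s(\Delta-W)}h\le e^{k_1^2}Gh,
\end{equation}
where $g_r>0$ depends only on $d,r,k_1$. Let $a=\inf\phi$. By \eqref{eq:step},
\[
 \phi^+(x)-a\ge\tau G\big(W(\phi-a)+\rho-m\big)(x)
 \ge\tau\Big(g_1\min(k_0^2,1)\int_{B_1(x)}(\phi-a+\rho)-\frac{\bar m}{k_0^2}\Big).
\]
By \eqref{F} there is an $M_1>0$ such that the right side is at least $\tau$ when $a\le-M_1$. In all cases it is at least $-\bar m/k_0^2$. With $M_-=M_1+\bar m/k_0^2$ we obtain
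\begin{equation}\label{eq:lower}
 \inf\phi^+\ge\min\{\inf\phi+\tau,\,-M_-\}.
\end{equation}

\emph{Step 2: the upper bound.} Suppose that $\phi\ge-M_-$, and let $b=\sup\phi$. If $b\ge1$, then \eqref{E}, \eqref{eq:m} and \eqref{eq:G} give
\[
 b-\phi^+\ge\tau G\big(W(b-\phi)+m-\rho\big)
 \ge\tau\Big(g_Rm_0-\frac{C}{bk_0^2}+\Big(k_0^2-\frac{Ce^{k_1^2}}{b}\Big)G(b-\phi)\Big).
\]
Put $c_0=g_Rm_0/2$. There is an $M_2\ge1$ such that the right side is at least $c_0\tau$ when $b\ge M_2$. In all cases $\phi^+\le b+C/k_0^2$. With $M_+=M_2+C/k_0^2$ we obtain
\begin{equation}\label{eq:upper}
 \sup\phi^+\le\max\{\sup\phi-c_0\tau,\,M_+\}.
\end{equation}
Inequalities \eqref{eq:lower} and \eqref{eq:upper} show that $\B$ is invariant and contains all fixed points.

By \eqref{eq:lower}, we have $\phi_n\ge-M_-$ after at most $1+\|\phi_0\|_\infty/\tau$ steps. During these steps $\phi_n\ge-\max(\|\phi_0\|_\infty,M_-)$. So $\rho[\phi_n]$ is bounded, and $\sup\phi_n$ grows by a bounded amount per step. After that \eqref{eq:upper} applies. This proves (i).

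\emph{Step 3: contraction in weighted norms.} Now let $W=k^2$. Put $\G=(k^2-\Delta)^{-1}$ and $(u,\psi)_k=(\nabla u,\nabla\psi)+k^2(u,\psi)$. The operator $\G$ is bounded from $L^\infty$ to $W^{1,\infty}$. Therefore solutions belong to $W^{1,\infty}$, and the iteration preserves this space.

Take $\phi,\tilde\phi\in\B\cap W^{1,\infty}$, let $e=\phi-\tilde\phi$, and let $X$ be given by \eqref{R}. Then
\begin{equation}\label{eq:error}
 e^+:=\phi^+-\tilde\phi^+=e-\tau y,\qquad y=e-\G(k^2-X)e,\qquad (k^2-\Delta)y=(-\Delta+X)e .
\end{equation}
Fix $z\in\Omega$ and let $\omega=e^{-\alpha|\cdot-z|}$ with $0<\alpha\le\frac12\min(1,\sigma,k)$. For $u,\psi\in H^1$,
\begin{equation}\label{eq:conj}
 \Big|\int\nabla(\omega^{-1}u)\cdot\nabla(\omega\psi)-(\nabla u,\nabla\psi)\Big|\le C\alpha\|u\|_k\|\psi\|_k,
 \qquad
 \|\omega X\omega^{-1}-X\|_{L^2\to L^2}\le C\alpha ,
\end{equation}
with $C$ independent of $\alpha$ and $z$. The first bound follows from $|\nabla\log\omega|\le\alpha$. The second follows from Schur's test, since $|\omega(x)/\omega(x')-1|\le C\alpha e^{\sigma|x-x'|}$.

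Put $u=\omega e$ and $w=\omega y$, which belong to $H^1$. Test the last equation of \eqref{eq:error} with $\omega\psi$. By \eqref{eq:conj},
\[
 \big|(w,\psi)_k-(\nabla u,\nabla\psi)-(Xu,\psi)\big|\le C\alpha\big(\|u\|_k+\|w\|_k\big)\|\psi\|_k .
\]
For small $\alpha$, the choice $\psi=w$ gives $\|w\|_k\le C\|u\|_k$. The choice $\psi=u$ and \eqref{R} then give $(w,u)_k\ge c\|u\|_k^2$. We fix such an $\alpha$. It follows that $\|u-\tau w\|_k^2\le(1-2c\tau+C\tau^2)\|u\|_k^2$. So there are $\tau_0\le1$ and a new constant $c\le1/2$ such that
\begin{equation}\label{eq:contract}
 \|\omega e^+\|_k\le q\,\|\omega e\|_k,\qquad q=1-c\tau,\quad 0<\tau\le\tau_0 .
\end{equation}

\emph{Step 4: pointwise convergence.} Since $d\le3$, the kernel of $\G$ is locally square integrable. It decays exponentially at any rate below $k$. Together with \eqref{R}, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:point}
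 |\G h(z)|+|Xh(z)|\le C\|\omega h\| .
\end{equation}
By \eqref{eq:error} and \eqref{eq:conj}, this implies $|e^+(z)|\le(1-\tau)|e(z)|+C\tau\|\omega e\|$. Let $e_n$ be the difference of two orbits that start in $\B\cap W^{1,\infty}$. Then \eqref{eq:contract} gives
\[
 |e_n(z)|\le(1-\tau)^n|e_0(z)|+C\tau\sum_{j<n}(1-\tau)^{n-1-j}q^j\|\omega e_0\|_k\le Cq^n\|e_0\|_{W^{1,\infty}},
\]
uniformly in $z$. Applied to an orbit and its shift by one step, this shows that the orbit is Cauchy in $L^\infty$. By \eqref{R}, $\rho$ is Lipschitz on $\B$ in the $L^\infty$ norm. Hence the limit $\phi_*$ is a solution. Applied to two solutions, the same estimate gives uniqueness.

Finally, apply it to $\phi_*$ and the orbit that starts at $\phi_{n_0}$. By Step 2 and \eqref{eq:step}, the $W^{1,\infty}$ norms of $\phi_0,\dots,\phi_{n_0}$ are bounded in terms of $\tau$ and $\|\phi_0\|_{W^{1,\infty}}$. This proves \eqref{eq:rate}.
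\end{proof}

The exponential weights in Step 3 are the device of Combes and Thomas \cite{ct}. They replace the total energy, which is infinite on $\R^d$ and grows with the volume on a torus.

\section{Exponential convergence of Sobolev gradient descent}\label{sec:main}

\subsection{Setting and derivation of the method}

Let $\|U\|_\unif=\sup_x\|U\|_{L^2(B_1(x))}$.

\begin{assumption}\label{ass}
The temperature $T=1/\beta$ is positive, $V$ is real with $\|V\|_\unif\le\bar V$, and $m$ satisfies \eqref{eq:m}.
\end{assumption}

\begin{remark}
Point nuclei in three dimensions are included. Suppose that their charges $z_j$ lie between two positive constants, that their positions $R_j$ are uniformly separated, and that every ball of some fixed radius contains one of them. Take a radial $\chi\in C_c^\infty(B_1(0))$ with $\chi\ge0$ and $\int\chi=1$. By Newton's theorem, $w=(4\pi|x|)^{-1}*(\delta-\chi)$ has compact support, and $w\in L^2$. Then $m=\sum z_j\chi(\cdot-R_j)$ and $V=-\sum z_jw(\cdot-R_j)$ satisfy Assumptions \ref{ass}. The Poisson equation becomes $-\Delta(V+\phi)=\rho-\sum z_j\delta_{R_j}$.
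\end{remark}

We write $H_\phi=-\Delta+V+\phi$ and define
\[
 \rho[\phi](x)=f(H_\phi)(x,x).
\]
On a torus this agrees with \eqref{eq:eig} by Mercer's theorem. The next lemma shows that the definition makes sense, and gives the exact formula on which \eqref{R} rests.

\begin{lemma}[Kernel estimates]\label{lem:kernel}
Let $\|U\|_\unif\le K$, $H=-\Delta+U$, and
\[
 \Gamma_s=e^{-sH}(1+e^{-\beta H})^{-1},\qquad 0<s\le\beta ,
\]
so that $\Gamma_\beta=f(H)$. The operators $e^{-sH}$ and $\Gamma_s$ have real, symmetric, continuous kernels. There are $C,\sigma>0$, depending only on $d,K,\beta$, such that:
\begin{enumerate}
\item[(a)] $H\ge-C$ and $C^{-1}p_s(x,y)\le e^{-sH}(x,y)\le Cp_s(x,y)$.
\item[(b)] $|\Gamma_s(x,y)|\le C\big(p_s(x,y)+e^{-2\sigma|x-y|}\big)$.
\item[(c)] For two such potentials $U_1,U_2$, we have $f(H_1)(x,x)-f(H_2)(x,x)=-X(U_1-U_2)(x)$, where
\begin{equation}\label{eq:X}
 X(x,y)=\int_0^\beta\Gamma^{(1)}_s(x,y)\,\Gamma^{(2)}_{\beta-s}(x,y)\rd s .
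\end{equation}
Moreover $|X(x,y)|\le Ce^{-2\sigma|x-y|}\big(1+\int_0^\beta p_s(x,y)\rd s\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix \ref{app:kernel}.\end{proof}

We denote by $X_\phi$ the operator \eqref{eq:X} with $U_1=U_2=V+\phi$. It is minus the independent-particle susceptibility.

\begin{lemma}[The energy on a torus]\label{lem:J}
Let $\Omega=\TT_L^d$, $V\in L^2$, and $0\le m\in L^\infty$ with $m\ne0$. Then $J$ is coercive and of class $C^2$ on $H^1$, with
\[
 J'(\phi)=-\Delta\phi+m-\rho[\phi],\qquad J''(\phi)[\psi,\psi]=\|\nabla\psi\|^2+(\psi,X_\phi\psi).
\]
The kernel of $f(H_\phi)$ depends continuously on $\phi\in H^1$ in the uniform norm.
\end{lemma}
\begin{proof}See Appendix \ref{app:J}.\end{proof}

Thus the Sobolev gradient of $J$ is $(-\Delta+W)^{-1}J'(\phi)$, which gives \eqref{eq:SGD}. To recognize the SCF iteration, let $\phi_n^{\rm out}$ solve $-\Delta\phi_n^{\rm out}=\rho[\phi_n]-m$ on the nonzero Fourier modes. On those modes, \eqref{eq:SGD} with $W_n=k^2$ reads
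\[
 \phi_{n+1}=\phi_n+\tau\,\frac{-\Delta}{k^2-\Delta}\,(\phi_n^{\rm out}-\phi_n).
\]
On the constant mode it moves the Fermi level in the direction that restores neutrality.

\subsection{Global convergence and exponential rate}

We verify the three conditions in turn.

\begin{theorem}\label{thm:F}
Condition \eqref{F} holds, with $M$ depending only on $d$, $K$ and $\bar V$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:kernel}(a) with $\beta=1$, we have $-\Delta+V\ge-C_1$ for some $C_1=C_1(d,\bar V)\ge0$. Let $a=\inf\phi\le-M$. Then $H_\phi-a+C_1\ge0$. We may assume that $\int_{B_1(x)}(\phi-a)<K$.

Fix an integer $N\ge4K$ and an orthonormal family $e_1,\dots,e_N$ in $C_c^\infty(B_1(0))$, and translate it to $x$. Then
\[
 \big(e_j,(H_\phi-a+C_1)e_j\big)\le\|\nabla e_j\|^2+\|e_j\|_\infty^2\int_{B_1(x)}\big(|V|+\phi-a\big)+C_1\le C_2(d,K,\bar V).
\]
By Markov's inequality, the spectral measure of $H_\phi$ in the state $e_j$ gives mass at most $C_2/M$ to $[0,\infty)$. Take $M=2C_2$. Since $f\ge1/2$ on $(-\infty,0]$, we get $(e_j,f(H_\phi)e_j)\ge1/4$. Therefore
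\[
 \int_{B_1(x)}\rho[\phi]=\Tr\big(1_{B_1(x)}f(H_\phi)1_{B_1(x)}\big)\ge N/4\ge K.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:E}
Condition \eqref{E} holds, with $C$ depending only on $d$, $M$, $\bar V$ and $\max(T,1)$.
\end{theorem}
\begin{proof}
Let $t=\min(\beta,1)$. Then $f(\lambda)\le e^{-t\lambda}$ for all $\lambda\in\R$, so $\rho[\phi](x)\le e^{-tH_\phi}(x,x)$. Let $\phi\ge-M$. The Feynman--Kac formula and Lemma \ref{lem:kernel}(a) give
\[
 e^{-sH_\phi}(x,y)\le e^{sM}e^{-sH_0}(x,y)\le Cp_s(x,y),\qquad 0<s\le t,
\]
where $H_0=-\Delta+V$. In particular $\rho[\phi]\le C$.

Now let $b=\sup\phi\ge1$. Compare $\phi$ with the constant $b$ by Duhamel's formula:
\[
 e^{-tH_\phi}(x,x)=e^{-tb}e^{-tH_0}(x,x)+\int_0^te^{-sb}\int e^{-sH_0}(x,y)\,(b-\phi(y))\,e^{-(t-s)H_\phi}(y,x)\rd y\rd s .
\]
The first term is at most $C/b$. In the second term, the product of the two kernels is at most $Cp_{\min(s,t-s)}(x,y)$. This is \eqref{E}, with $\nu$ the image of $be^{-sb}\rd s$ on $[0,t]$ under $s\mapsto\min(s,t-s)$.
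\end{proof}

\begin{theorem}\label{thm:R}
For any $U_1,U_2$ with $\|U_i\|_\unif\le K$, the operator \eqref{eq:X} is nonnegative and satisfies \eqref{R}. The constants depend only on $d,K,\beta$.
\end{theorem}
\begin{proof}
The kernel is real and symmetric. The first bound in \eqref{R} follows from Lemma \ref{lem:kernel}(c), because $\|p_s(x,\cdot)\|_{L^1}=1$ and $\|p_s(x,\cdot)\|\le Cs^{-d/4}$ with $d/4<1$.

For the second bound, Lemma \ref{lem:kernel}(a) gives the operator inequalities $\Gamma_s^{(i)}\ge c\,e^{-sH_i}\ge0$. By the Schur product theorem, the pointwise product of two continuous positive semidefinite kernels is positive semidefinite. We apply this to one factor of \eqref{eq:X} at a time. For $\psi\in C_c^\infty$ we find
\[
 (\psi,X\psi)\ge c^2\int_0^\beta\!\!\iint Q_s(x,y)\psi(x)\psi(y)\rd x\rd y\rd s\ge0,\qquad
 Q_s(x,y)=e^{-sH_1}(x,y)\,e^{-(\beta-s)H_2}(x,y).
\]
The kernel $Q_s$ is symmetric and pointwise nonnegative. With $r=\min(s,\beta-s)$, Lemma \ref{lem:kernel}(a) gives
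\[
 \int Q_s(x,y)\rd y\ge C^{-2}p_\beta(x,x)\ge c,\qquad Q_s\le Cp_r .
\]
Also $\iint p_r(x,y)(\psi(x)-\psi(y))^2=2(\psi,(1-e^{r\Delta})\psi)\le2r\|\nabla\psi\|^2$. Hence
\[
 \iint Q_s\,\psi(x)\psi(y)=\iint Q_s\,\psi(x)^2-\frac12\iint Q_s\,(\psi(x)-\psi(y))^2\ge c\|\psi\|^2-C\|\nabla\psi\|^2 .
\]
So $(\psi,X\psi)$ is bounded below both by $0$ and by $c\|\psi\|^2-C\|\nabla\psi\|^2$, with new constants. For $\theta=\min(1,1/(2C))$ it follows that
\[
 \|\nabla\psi\|^2+(\psi,X\psi)\ge\|\nabla\psi\|^2+\theta(\psi,X\psi)\ge\tfrac12\|\nabla\psi\|^2+\theta c\|\psi\|^2 .
\]
The bound extends to $H^1$ by density.
\end{proof}

\begin{theorem}[Global size-independent convergence]\label{thm:main}
Let Assumptions \ref{ass} hold on $\Omega=\R^d$ or $\Omega=\TT^d_L$, $L\ge2$. Then $-\Delta\phi=\rho[\phi]-m$ has exactly one bounded solution $\phi_*$, and $\|\phi_*\|_\infty$ is bounded in terms of $d,T,\bar V,\bar m,m_0,R$.

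For every $k>0$ there are $\tau_0,c>0$, depending only on these parameters and $k$, with the following property. For $0<\tau\le\tau_0$ and every $\phi_0\in W^{1,\infty}(\Omega)$, the iteration \eqref{eq:SGD} with $W_n=k^2$ satisfies
\[
 \|\phi_n-\phi_*\|_\infty+\|\rho[\phi_n]-\rho[\phi_*]\|_\infty\le C_0(1-c\tau)^n\qquad\text{for all }n\ge0 .
\]
The constant $C_0$ depends in addition only on $\tau$ and $\|\phi_0\|_{W^{1,\infty}}$.
\end{theorem}
\begin{proof}
Combine Theorem \ref{thm:abstract} with Theorems \ref{thm:F}, \ref{thm:E} and \ref{thm:R}.
\end{proof}

Thus $O(\log(1/\varepsilon))$ iterations give pointwise accuracy $\varepsilon$, whatever the number of atoms.

On a torus we can also let the weight change at every step. Here we use the {\L}ojasiewicz inequality with exponent $1/2$, as in \cite{zhang}. Let $g$ be the gradient of $J$ at $\phi$ for a Hilbert norm $\|\cdot\|_*$. Suppose that $\ell\|\psi\|_*^2\le J''[\psi,\psi]\le\Lambda\|\psi\|_*^2$ on a convex set that contains $\phi$, $\phi_*$ and $\phi-\tau g$, where $0<\tau\le1/\Lambda$. Taylor's formula gives
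\[
 J(\phi)-J(\phi_*)\le\frac{\|g\|_*^2}{2\ell},\qquad J(\phi)-J(\phi-\tau g)\ge\frac\tau2\|g\|_*^2 ,
\]
and therefore
\begin{equation}\label{eq:LD}
 J(\phi-\tau g)-J(\phi_*)\le(1-\ell\tau)\big(J(\phi)-J(\phi_*)\big).
\end{equation}

\begin{corollary}[Variable weights]\label{cor:weights}
Let Assumptions \ref{ass} hold on $\TT_L^d$. Let $W_n$ be arbitrary measurable functions with $0<k_0^2\le W_n\le k_1^2$, and let $\phi_0\in W^{1,\infty}$. There are $\tau_0,c>0$ such that for $0<\tau\le\tau_0$,
\[
 J(\phi_{n+1})-J(\phi_*)\le(1-c\tau)\big(J(\phi_n)-J(\phi_*)\big)\qquad\text{for }n\ge n_0(\tau,\|\phi_0\|_\infty).
\]
None of $\tau_0,c,n_0$ depends on $L$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:abstract}(i), $\phi_*$ and all $\phi_n$ with $n\ge n_0$ lie in the convex set $\B\cap H^1$. By Theorem \ref{thm:R}, $J''$ is uniformly equivalent there to the squared $H^1$ norm. So are the inner products defined by the $W_n$. Apply \eqref{eq:LD}.
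\end{proof}

\section{Screening and truncation of the domain}\label{sec:screen}

The estimates of Section \ref{sec:abstract} also show that the solution at a point depends only weakly on distant nuclei.

\begin{theorem}[Locality]\label{thm:local}
For $i=1,2$, let $\phi_i$ be a bounded solution on $\Omega$ for the data $(V_i,m_i)$, with density $\rho_i$. Assume that $m_i\in L^\infty$, of any sign, and that $\|V_i\|_\unif+\|\phi_i\|_\infty\le K$. There are $\alpha,C>0$, depending only on $d,K,T$, such that for all $z$,
\[
 |\phi_1-\phi_2|(z)+|\rho_1-\rho_2|(z)\le C\,\big\|e^{-\alpha|\cdot-z|}\big(|V_1-V_2|+|m_1-m_2|\big)\big\| .
\]
\end{theorem}
\begin{proof}
Let $e=\phi_1-\phi_2\in W^{1,\infty}$, and let $X$ be the operator \eqref{eq:X} for $U_i=V_i+\phi_i$. Then
\[
 \rho_1-\rho_2=-X(e+V_1-V_2),\qquad (-\Delta+X)e=h:=-X(V_1-V_2)-(m_1-m_2).
\]
Take $k=1$ and $\omega$ as in Step 3 of the proof of Theorem \ref{thm:abstract}, and test the second equation with $\omega^2e$. For small $\alpha$, Theorem \ref{thm:R} and \eqref{eq:conj} give $\|\omega e\|_{H^1}\le C\|\omega h\|$. By \eqref{eq:conj}, $\|\omega h\|$ is bounded by a multiple of the right side of the claim. Now apply \eqref{eq:point} to $e=\G(e-Xe+h)$ and to the formula for $\rho_1-\rho_2$.
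\end{proof}

\begin{corollary}\label{cor:screen}
Suppose that all the data below satisfy Assumptions \ref{ass} with the same constants.
\begin{enumerate}
\item[(a)] \emph{(Total screening.)} If two sets of data on $\R^d$ agree outside a bounded set, then $\phi_1-\phi_2$ and $\rho_1-\rho_2$ decay exponentially, and $\int(\rho_1-\rho_2)=\int(m_1-m_2)$.
\item[(b)] \emph{(Supercells.)} If data on $\R^d$ and data on $\TT^d_L$ agree on $B_r(0)$, $r\le L/2$, then their solutions satisfy
\[
 |\phi_*(0)-\phi_L(0)|+|\rho_*(0)-\rho_L(0)|\le Ce^{-cr}.
\]
\item[(c)] \emph{(Disorder.)} If $(V,m)$ is a stationary random field on $\R^d$, then so is $(\phi_*,\rho_*)$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main} the potentials are uniformly bounded, so Theorem \ref{thm:local} applies.

(a) The decay is immediate. For the charge, test the difference of the two Poisson equations with $\chi(x/n)$, where $\chi\in C_c^\infty$ equals one near the origin, and let $n\to\infty$.

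(b) Extend $V_L,m_L,\phi_L$ periodically. Let $P=e^{-\beta H}$ and $\gamma=f(H)$ be the corresponding operators on $\R^d$. Their kernels decay exponentially. Periodization of kernels respects products and maps $P$ to its counterpart on the torus. Since $(1+P)\gamma=P$, it does the same for $\gamma$. Hence
\[
 \rho_L(x)=\gamma(x,x)+\epsilon(x),\qquad \epsilon(x)=\sum_{j\in\mathbb{Z}^d\setminus\{0\}}\gamma(x,x+Lj),
\]
and $|\epsilon|\le Ce^{-cL}$ by Lemma \ref{lem:kernel}(b). So $\phi_L$ solves the problem on $\R^d$ for the data $(V_L,m_L-\epsilon)$. Apply Theorem \ref{thm:local} with $z=0$.

(c) By uniqueness, the solution map commutes with translations. By Theorem \ref{thm:local} it is continuous for local $L^2$ convergence of the data, and hence measurable.
\end{proof}

The bounds $M_\pm$ do not deteriorate as $T\to0$. This gives existence at zero temperature, where we claim neither uniqueness nor convergence of the iteration.

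\begin{corollary}[Zero temperature]
Let $V$ and $m$ satisfy Assumptions \ref{ass} on $\R^d$. There are $\phi\in W^{1,\infty}$ and an operator $\gamma$ with a bounded continuous kernel such that
\[
 1(H_\phi<0)\le\gamma\le1(H_\phi\le0),\qquad -\Delta\phi(x)=\gamma(x,x)-m(x).
\]
\end{corollary}
\begin{proof}
Let $T_j\le1$ tend to zero. Let $f_j$, $\phi_j$ and $H_j$ be the corresponding occupation functions, solutions and operators. By Theorems \ref{thm:abstract}(i), \ref{thm:F} and \ref{thm:E}, the potentials and densities are uniformly bounded. Hence so are the gradients $\nabla\phi_j$. Write
\[
 f_j(H_j)=e^{-H_j/2}A_je^{-H_j/2},\qquad 0\le A_j\le1 .
\]
Along a subsequence, $\phi_j\to\phi$ locally uniformly and $A_j\to A$ weakly. Then $H_j\to H_\phi$ in the strong resolvent sense. So $f_j(H_j)$ converges weakly to $\gamma=e^{-H_\phi/2}Ae^{-H_\phi/2}$.

By the Feynman--Kac formula and dominated convergence, $e^{-H_j/2}(x,\cdot)\to e^{-H_\phi/2}(x,\cdot)$ in $L^2$ for each $x$. Thus the densities converge pointwise and boundedly to $\gamma(x,x)$, and the Poisson equation passes to the limit.

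Let $0\le g\le1$ be continuous with compact support in $(-\infty,0)$. Then $f_j\ge g-o(1)$ uniformly, so $\gamma\ge g(H_\phi)$. This gives $\gamma\ge1(H_\phi<0)$. The same argument for $1-f_j$ on $(0,\infty)$ gives the upper bound.
\end{proof}

\section{Generalization to an adaptive inner product}\label{sec:adaptive}

Slabs and clusters leave large parts of the cell empty, so the lower bound in \eqref{eq:m} fails. In this section $\Omega=\TT^d_L$, and we assume only that
\begin{equation}\label{eq:vac}
 \|V\|_\unif\le\bar V,\qquad 0\le m\le\bar m,\qquad m\ne0 .
\end{equation}
Following \cite{hl}, we use the local density of states as the weight:
\[
 D[\phi]=\beta\sum_if(\lambda_i)\big(1-f(\lambda_i)\big)|u_i|^2,\qquad
 \|\psi\|_\phi^2=\int|\nabla\psi|^2+D[\phi]\psi^2 .
\]
This norm approximates the Hessian at every potential. The lower bound below is a form of the Falk--Bruch inequality \cite{fb}, combined with the $f$-sum rule.

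\begin{lemma}[Norm equivalence]\label{lem:ldos}
For all $\phi,\psi\in H^1$, with $\rho=\rho[\phi]$,
\[
 \Big(1+\frac{\|\rho\|_\infty}{6T^2}\Big)^{-1}\|\psi\|_\phi^2\le J''(\phi)[\psi,\psi]\le\Big(1+\frac{\|\rho\|_\infty}{4T^2}\Big)\|\psi\|_\phi^2 .
\]
\end{lemma}
\begin{proof}
By density we may take $\psi$ smooth. Choose real eigenfunctions, and put
\[
 f_i=f(\lambda_i),\qquad d_i=\beta f_i(1-f_i),\qquad \psi_{ij}=(u_i,\psi u_j),\qquad t_{ij}=\beta(\lambda_j-\lambda_i).
\]
Carrying out the integral in \eqref{eq:X} gives
\[
 (\psi,X_\phi\psi)=\sum_{i,j}\chi_{ij}\psi_{ij}^2,\qquad \chi_{ij}=\frac{f_i-f_j}{\lambda_j-\lambda_i}\in[0,\beta/4],
\]
where $\chi_{ij}=d_i$ if $\lambda_i=\lambda_j$. Since $f_i(1-f_j)=e^{t_{ij}}f_j(1-f_i)$, we have
\[
 \chi_{ij}\,\frac{t_{ij}}2\coth\frac{t_{ij}}2=\frac\beta2\big(f_i(1-f_j)+f_j(1-f_i)\big)=\frac{d_i+d_j}2+\frac\beta2(f_i-f_j)^2 .
\]
Now $1\le\frac t2\coth\frac t2\le1+t^2/12$ for real $t$, and $\frac\beta2(f_i-f_j)^2=\chi_{ij}^2t_{ij}^2/(2\beta)\le\chi_{ij}t_{ij}^2/8$. Therefore
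\begin{equation}\label{eq:pair}
 -\frac{\chi_{ij}t_{ij}^2}{12}\le\chi_{ij}-\frac{d_i+d_j}2\le\frac{\chi_{ij}t_{ij}^2}{8}.
\end{equation}
We multiply by $\psi_{ij}^2$ and sum. By Parseval's identity, $\sum_{i,j}\frac12(d_i+d_j)\psi_{ij}^2=\int D[\phi]\psi^2$. Testing the equation for $u_i$ with $\psi^2u_i$ gives
\[
 \sum_j(\lambda_j-\lambda_i)\psi_{ij}^2=\big(\psi u_i,(H_\phi-\lambda_i)\psi u_i\big)=\int|\nabla\psi|^2u_i^2 .
\]
It follows that
\[
 \sum_{i,j}\chi_{ij}t_{ij}^2\psi_{ij}^2=2\beta^2\sum_if_i\sum_j(\lambda_j-\lambda_i)\psi_{ij}^2=2\beta^2\int\rho|\nabla\psi|^2 .
\]
The rearrangement is allowed because $\sum_j|\lambda_j-\lambda_i|\psi_{ij}^2\le C(\phi,\psi)(1+|\lambda_i|)$, while $f_i$ decays exponentially in $\lambda_i$. So \eqref{eq:pair} yields
\[
 -\frac{\beta^2}6\int\rho|\nabla\psi|^2\le J''(\phi)[\psi,\psi]-\|\psi\|_\phi^2\le\frac{\beta^2}4\int\rho|\nabla\psi|^2 .
\]
To conclude, note that $\|\nabla\psi\|^2$ is at most $J''(\phi)[\psi,\psi]$ and at most $\|\psi\|_\phi^2$.
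\end{proof}

\begin{theorem}[Convergence with vacuum]\label{thm:ldos}
Assume \eqref{eq:vac}. Then $J$ has a unique minimizer $\phi_*\in H^1$. Its density satisfies $\rho[\phi_*]\le\bar\rho$, where $\bar\rho$ depends only on $d,\bar V,\bar m$ and $\max(T,1)$.

Let $\phi_0\in H^1$ be arbitrary, and let $\phi_n\in H^1$ satisfy
\[
 J(\phi_{n+1})\le\min_{\tau\ge0}J(\phi_n-\tau g_n),\qquad g_n=(-\Delta+D[\phi_n])^{-1}J'(\phi_n).
\]
Then $\phi_n\to\phi_*$ in $H^1$, and
\[
 \limsup_{n\to\infty}\big(J(\phi_n)-J(\phi_*)\big)^{1/n}\le1-\frac1\kappa,\qquad
 \kappa=\Big(1+\frac{\bar\rho}{4T^2}\Big)\Big(1+\frac{\bar\rho}{6T^2}\Big).
\]
\end{theorem}
\begin{proof}
On each bounded subset of $H^1$, Theorem \ref{thm:R} shows that $J''$ is uniformly equivalent to the squared $H^1$ norm. The densities are bounded there by Lemma \ref{lem:kernel}. So by Lemma \ref{lem:ldos} the norms $\|\cdot\|_\phi$ are uniformly equivalent to the $H^1$ norm as well. These constants may depend on $L$.

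Since $J$ is coercive and strictly convex, it has a unique minimizer. The minimizer solves the Poisson equation with a bounded right side, so it is bounded. Inequality \eqref{eq:lower} with $W=1$ gives $\phi_*\ge-M_-$, where $M_-$ depends only on $d,\bar V,\bar m$. Theorem \ref{thm:E} then gives the bound $\bar\rho$.

The iterates stay in a sublevel set of $J$, so $\phi_n$ and $g_n$ are bounded in $H^1$. Apply \eqref{eq:LD} on a large ball, with the norm $\|\cdot\|_{\phi_n}$. It shows that $J(\phi_n)\to J(\phi_*)$. Hence $\phi_n\to\phi_*$ and $g_n\to0$ in $H^1$.

With $\gamma=f(H_\phi)$ we have $D[\phi](x)=\beta\big(\gamma(x,x)-\int\gamma(x,y)^2\rd y\big)$. By Lemma \ref{lem:J}, both $\rho$ and $D$ are therefore continuous from $H^1$ to $L^\infty$. Fix
\[
 \ell<\Big(1+\frac{\bar\rho}{6T^2}\Big)^{-1},\qquad \Lambda>1+\frac{\bar\rho}{4T^2}.
\]
By Lemma \ref{lem:ldos}, we have $\ell\|\psi\|_\phi^2\le J''(\phi')[\psi,\psi]\le\Lambda\|\psi\|_\phi^2$ for all $\phi,\phi'$ in a small ball around $\phi_*$. For large $n$, \eqref{eq:LD} with $\tau=1/\Lambda$ shows that each step reduces the energy error by the factor $1-\ell/\Lambda$. Finally let $\ell/\Lambda$ tend to $1/\kappa$.
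\end{proof}

The hypothesis on $\phi_{n+1}$ allows the usual adjustment of the Fermi level after each step, since that adjustment minimizes $J$ over additive constants.

\begin{remark}
A constant weight cannot give such a bound. At the solution we have $J''[1,1]=\int D\le\beta\int m$, while $\|1\|_k^2=k^2|\Omega|$. At high frequencies, $J''[\psi,\psi]/\|\psi\|_k^2$ tends to one. The condition number for the Kerker inner product is therefore at least $k^2T|\Omega|/\int m$. It is unbounded when the fraction of the cell occupied by matter tends to zero.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

For the Hartree eigenproblem at positive temperature, Sobolev gradient descent converges globally, and the number of iterations does not grow with the system. The uniform bound on the iterates is proved rather than assumed, and the electronic response takes the place of a spectral gap. The same estimates give exponential screening for general nuclear configurations. An adaptive inner product keeps the asymptotic rate uniform in the presence of vacuum.

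The results have limits. The model has no exchange--correlation term, and we have not treated discretization in space. The constants in Theorem \ref{thm:main} deteriorate as $T\to0$, and we have not optimized them. In Theorem \ref{thm:ldos} the rate is independent of the size, but we do not bound the number of steps before it sets in.

\appendix
\section{Proofs of technical lemmas}

\subsection{Proof of Lemma \ref{lem:kernel}}\label{app:kernel}

(a) For $d\le3$, a potential with $\|U\|_\unif<\infty$ belongs to the Kato class. We use the following standard facts for such potentials \cite{simon}. The operator $H$ is self-adjoint with form domain $H^1$. On $\R^d$, the kernel of $e^{-sH}$ is continuous and equals
\[
 p_s(x,y)\,\mathbb{E}\exp\Big(-\int_0^sU(b_r)\rd r\Big),
\]
where $b$ is the Brownian bridge from $x$ to $y$ in time $s$.

The point $b_r$ is Gaussian, with variance proportional to $r(s-r)/s$. For $s\le1$, the Cauchy--Schwarz inequality on unit cubes gives $\mathbb{E}|U(b_r)|\le CK(r(s-r)/s)^{-d/4}$. Hence
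\[
 \mathbb{E}\int_0^s|U(b_r)|\rd r\le CKs^{1-d/4}\le\frac12\qquad\text{for }s\le s_0(d,K),
\]
uniformly in $x$ and $y$. Given the past, the remainder of a bridge is again a bridge. Expanding the exponential in time-ordered integrals therefore gives $\mathbb{E}\exp\int_0^s|U|\le\sum_n2^{-n}=2$, which is Khasminskii's lemma. Jensen's inequality gives $\mathbb{E}\exp(-\int_0^sU)\ge e^{-1/2}$.

This proves the kernel bounds for $s\le s_0$. The semigroup property extends them to $s\le\beta$, and periodization extends them to the torus. Schur's test gives $\|e^{-\beta H}\|\le C$, so $H$ is bounded below as claimed.

(b) Let $P=e^{-\beta H}$, $r=(s+\beta)/2\in[\beta/2,\beta]$, and $k_x=e^{-rH}(x,\cdot)$. From $(1+P)^{-1}=1-P(1+P)^{-1}$ we get
\begin{equation}\label{eq:Gamma}
 \Gamma_s(x,y)=e^{-sH}(x,y)-\big(k_x,(1+P)^{-1}k_y\big).
\end{equation}
This kernel is real and symmetric. It is continuous because $x\mapsto k_x$ is continuous in $L^2$.

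Let $\eta=e^{2\sigma\min(|\cdot-y|,N)}$ with $N\ge|x-y|$. By (a), \eqref{eq:heat} and Schur's test, $\|\eta P\eta^{-1}-P\|\le C\sigma$ for $\sigma\le1$. Choose $\sigma$ so that this is at most $1/2$. Since $1+P\ge1$, we get $\|\eta(1+P)^{-1}\eta^{-1}\|\le2$. Thus the last term of \eqref{eq:Gamma} is bounded in modulus by
\[
 2\|\eta^{-1}k_x\|\,\|\eta k_y\|\le Ce^{-2\sigma|x-y|}.
\]

(c) We have $f(H_i)=1-(1+P_i)^{-1}$. The resolvent identity and Duhamel's formula give
\[
 f(H_1)-f(H_2)=(1+P_1)^{-1}(P_1-P_2)(1+P_2)^{-1}=-\int_0^\beta\Gamma_s^{(1)}(U_1-U_2)\Gamma_{\beta-s}^{(2)}\rd s .
\]
For fixed $s$, the integrand has the continuous kernel
\[
 \int\Gamma_s^{(1)}(x,y)\,(U_1-U_2)(y)\,\Gamma^{(2)}_{\beta-s}(y,x')\rd y .
\]
By (b), this kernel is bounded by $C\min(s,\beta-s)^{-d/4}$, which is integrable in $s$. So both sides have continuous kernels, and we may set $x'=x$. This gives \eqref{eq:X}.

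In \eqref{eq:X}, one of the two times is at least $\beta/2$. By (b) and \eqref{eq:heat}, the corresponding factor is bounded by $Ce^{-2\sigma|x-y|}$. Applying (b) to the other factor gives the bound on $X$. \qed

\subsection{Proof of Lemma \ref{lem:J}}\label{app:J}

Constants may depend on $L$ in this proof. Let $F(t)=T\log(1+e^{-\beta t})$, so that $F'=-f$.

The eigenvalues of $H_{\phi+t\psi}$ can be labelled analytically in $t$. They satisfy $\lambda_i'=\int\psi u_i^2$, and $|\lambda_i'|\le C(1+|\lambda_i|)$ locally uniformly in $t$. By Weyl's law, we may differentiate $\sum_iF(\lambda_i)$ term by term. This gives the formula for $J'$.

By Duhamel's formula and Lemma \ref{lem:kernel}(a), for fixed $s$ the kernel of $e^{-sH}$ is locally Lipschitz in $U\in L^2$, in the uniform norm. By \eqref{eq:Gamma} the same holds for $\Gamma_s$, and in particular for $f(H)$. By Lemma \ref{lem:kernel}(b) and dominated convergence, the kernel \eqref{eq:X} depends continuously on $(U_1,U_2)$ in $L^2(\Omega\times\Omega)$. Lemma \ref{lem:kernel}(c) now shows that $\rho$ is continuously differentiable from $L^2$ to $L^2$, with derivative $-X_\phi$. So $J$ is of class $C^2$, with the stated Hessian.

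For coercivity, let $\bar\phi$ be the mean of $\phi$. Take $N>\int m$ orthonormal plane waves $e_j$. They have constant modulus, so $(e_j,H_\phi e_j)$ equals $\bar\phi$ plus a constant. The function $F$ is convex and $F(t)\ge\max(0,-t)$. Jensen's inequality gives
\[
 \Tr F(H_\phi)\ge\sum_{j\le N}F\big((e_j,H_\phi e_j)\big)\ge\max(0,-N\bar\phi-C).
\]
By the Poincar\'e inequality,
\[
 J(\phi)\ge\tfrac12\|\nabla\phi\|^2-C\|\nabla\phi\|+\bar\phi\int m+\max(0,-N\bar\phi-C).
\]
Since $0<\int m<N$, the right side tends to infinity with $\|\phi\|_{H^1}$. \qed

\end{document}
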